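\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\sets}{\mathsf{Set}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\iid}{\mathsf{iid}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\ite}{\mathsf{if}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Neg}{\mathrm{Neg}}
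\newcommand{\kto}{\rightsquigarrow}

\title{Probability monads whose deterministic morphisms are thunkable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moss and Perrone proved that the deterministic Kleisli morphisms of an
observational commutative monad are thunkable. We replace their sufficient
condition by exact criteria, and prove the converse of their theorem under
natural axioms of synthetic probability. For any strong monad, a morphism is
thunkable exactly when it is deterministic and satisfies a one-sample
cancellation law. When equality is decidable, deterministic and thunkable
morphisms coincide as soon as they do for Boolean outputs. If moreover the
Kleisli category is a Markov category with conditionals, countable Kolmogorov
powers and a fair coin, this Boolean condition is equivalent to
observationality. Along the way we show that the mixing measure in the
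synthetic de Finetti theorem is unique under that theorem's original
hypotheses. We also show that the probability monad on quasi-Borel spaces has a
deterministic state which is not thunkable.
\end{abstract}

\section{Introduction}

This paper concerns two ways of saying that a computation has no effect. It is
\emph{deterministic} if its runs can be merged or dropped without changing
anything. It is \emph{thunkable} if suspending it is the same as running it and
suspending the result. The first notion is the one used in Markov categories
\cite{fritz}, and the second comes from the semantics of call-by-value
languages \cite{fuhrmann}. Thunkable computations are deterministic, but the
converse can fail.

The main theorem of Moss and Perrone \cite[Theorem~7.1]{mp} says that the two
notions agree for commutative monads which are \emph{observational}, meaning
that a random distribution is determined by the joint laws of repeated samples
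from it. Our goal is to find what is really needed for this conclusion, and when
the implication can be reversed. We compare four conditions on a monad $T$.
\begin{itemize}
\item[(O)] $T$ is observational.
\item[(C)] $T$ is \emph{cancellative}, in a sense explained below.
\item[(D)] Every deterministic morphism is thunkable.
\item[(B)] Every deterministic morphism into $2=1+1$ is thunkable.
\end{itemize}
In these terms, their theorem is (O)$\Rightarrow$(D). Our main result
(Theorem~\ref{main}) is that all four conditions are \emph{equivalent} for an
affine commutative monad with conditionals, countable Kolmogorov powers and a
fair coin, on a category with decidable equality. Most of the implications need
much less, as we now explain informally.

\subsection{One sample}

Suppose that two random distributions depend on a random outcome $\omega$, and
that we cannot tell them apart by looking at $\omega$ and at a single sample.
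Cancellativity asks that they then have the same law. For commutative monads
this is strictly weaker than observationality, and yet it implies (D) for every
strong monad. For an individual morphism, it is exactly what has to be added to
determinism to get thunkability.

\subsection{One object}

Both (O) and (C) quantify over all objects. It turns out that (D) can often be
checked at a single one, namely the object in which equality takes its values.
This gives a necessary and sufficient condition, with no assumption of
commutativity. For example, a monad on sets satisfies (D) if and only if its
only deterministic Booleans are `true' and `false'.

\subsection{The converse and de Finetti's theorem}

To get from (D) back to (O), we have to recover a distribution from a sequence
of samples. Classically one uses limiting frequencies, but an abstract monad
comes with neither real numbers nor convergence. For (D)$\Rightarrow$(C) we use
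a random walk instead: two coins are equal exactly when the difference between
their numbers of heads returns to zero infinitely often. For
(C)$\Rightarrow$(O) we prove a synthetic form of Doob's consistency theorem
\cite{doob}.

This second step uses only the hypotheses of the de Finetti theorem of Fritz,
Gonda and Perrone \cite{definetti}. In \cite[Section~8.2]{mp}, and again in
\cite[Section~2]{empirical}, observationality is added to those hypotheses in
order to make the mixing measure unique. We find that it already follows from
them.

\subsection{Outline}

In Section~\ref{background} we fix notation. In Section~\ref{cancellative} we
characterize thunkable morphisms and prove
(O)$\Rightarrow$(C)$\Rightarrow$(D). In Section~\ref{tests} we reduce (D) to a
single object. In Section~\ref{finetti} we prove (C)$\Rightarrow$(O) and apply
it to de Finetti's theorem, and in Section~\ref{converse} we prove the main
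result. Section~\ref{examples} contains examples separating the conditions, and
the counterexample in quasi-Borel spaces. Related work is discussed in
Section~\ref{conclusion}.

\section{Background on monads}\label{background}

Throughout, $\bC$ is a category with finite products and $(T,\eta,\mu)$ is a
strong monad on it. A morphism $A\kto X$ of the Kleisli category $\Kl(T)$ is a
morphism $A\to TX$ of $\bC$.

We calculate in Moggi's metalanguage \cite{moggi}, written with comprehensions.
For instance, the term
\[
 [\,u\mid x\gets s,\ y\gets t\,]
\]
runs $s:TX$, then runs $t:TY$ (which may depend on $x$), and then returns $u$.
The monad laws say that $[x\mid x\gets s]=s$, that a binding $x\gets\eta(v)$ is
a substitution, and that a comprehension occurring in a binding can be
flattened. The monad is \emph{commutative} if independent bindings can be
exchanged, and \emph{affine} if $T1\cong1$, so that unused bindings can be
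dropped. If it is both, $\Kl(T)$ is a Markov category. We write
$s\otimes t=[(x,y)\mid x\gets s,\ y\gets t]$.

\emph{Every term may depend on an implicit parameter ranging over an arbitrary
object.} So `$f:TX$' stands for an arbitrary Kleisli morphism $A\kto X$.
Equations between terms are equations between morphisms of $\bC$, and are stable
under substitution.

\subsection{Deterministic and thunkable morphisms}

\begin{definition}
A morphism $f:TX$ is called
\begin{itemize}
\item \emph{discardable} if $[*\mid x\gets f]=\eta(*)$ in $T1$;
\item \emph{copyable} if $f\otimes f=[(x,x)\mid x\gets f]$;
\item \emph{deterministic} if it is discardable and copyable;
\item \emph{thunkable} if $[\eta(x)\mid x\gets f]=\eta(f)$ in $TTX$;
\item \emph{pure} if $f=\eta(v)$ for some $v:X$.
\end{itemize}
\end{definition}

These agree with the notions of \cite[Sections~2 and~3]{mp}. Pure morphisms are
clearly thunkable. For $t:TX$ and $n\geq0$, let $\samp_n(t):T(X^n)$ be the
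$n$-fold product $t\otimes\dots\otimes t$.

\begin{definition}[{\cite[Definition~6.1]{mp}}]
A commutative monad is \emph{observational} if every $\rho:TTX$ is determined by
the terms $[x\mid t\gets\rho,\ x\gets\samp_n(t)]$ for $n\in\bN$.
\end{definition}

\subsection{Random variables}

Given $p:T\Omega$, we regard terms $u,v$ depending on $\omega:\Omega$ as random
variables \emph{under $p$}. The \emph{law} of $u$ is $[u\mid\omega\gets p]$. We
use three relations.
\begin{itemize}
\item $u\sim_p v$ means that $u$ and $v$ have the same law.
\item $u=_p v$ means that $(\omega,u)\sim_p(\omega,v)$. We then say that $u=v$
\emph{almost surely} (a.s.).
\item For $g,h:TY$ depending on $\omega$, $g\approx_p h$ means that
\[
 [(\omega,y)\mid\omega\gets p,\ y\gets g]
 =[(\omega,y)\mid\omega\gets p,\ y\gets h].
\]
\end{itemize}
If $u=_pv$, we can replace $u$ by $v$ anywhere after the binding
$\omega\gets p$. In particular, $g=_ph$ implies $g\approx_ph$. The first of
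these compares $g$ and $h$ as values of type $TY$, while the second compares
only one sample from each.

\section{Cancellative monads}\label{cancellative}

\begin{definition}
A morphism $p:T\Omega$ is \emph{cancellative} if, for every $Y$ and all
$g,h:TY$ depending on $\omega$, the relation $g\approx_ph$ implies $g\sim_ph$.
The monad is \emph{cancellative} if all its Kleisli morphisms are.
\end{definition}

This adapts the \emph{a.s.-compatibility} of
\cite[Section~3.3]{representable}. There it is imposed on representable Markov
categories, where (D) holds from the start. Here (D) is a consequence.

\begin{theorem}\label{thunkchar}
Let $T$ be any strong monad. A Kleisli morphism is thunkable if and only if it
is deterministic and cancellative. In particular, \textup{(C)} implies
\textup{(D)}.
\end{theorem}

\begin{proof}
Let $f:TX$ be deterministic and cancellative. Put $g(x)=\eta(x)$ and $h(x)=f$.
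Copyability says precisely that $g\approx_fh$. By cancellativity and then
discardability,
\[
 [\eta(x)\mid x\gets f]=[f\mid x\gets f]=\eta(f).
\]

Conversely, let $f$ be thunkable. Then for every term $F(t)$ with $t:TX$,
\[
 [F(\eta(x))\mid x\gets f]=\eta(F(f)).
\]
Taking $F=\samp_0$ and $F=\samp_2$ and applying $\mu$, we see that $f$ is
discardable and copyable. Taking $F(t)=[y\mid x\gets t,\ y\gets g(x)]$, we see
that the law of $g$ under $f$ is $\eta([y\mid x\gets f,\ y\gets g(x)])$. This is
unchanged if we replace $g$ by any $h\approx_fg$.
\end{proof}

The theorem of Moss and Perrone is a special case, because of the following
fact. For representable Markov categories it is
\cite[Proposition~A.3.4]{supports}, and the argument is the same.

\begin{proposition}\label{OtoC}
Every observational commutative monad is cancellative.
\end{proposition}

\begin{proof}
Let $g\approx_ph$. By commutativity, each of the $n$ bindings in $\samp_n(g)$
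can in turn be moved next to $\omega\gets p$ and replaced by a sample from $h$.
Hence
\begin{equation}\label{manysamples}
 \samp_n(g)\approx_p\samp_n(h)\qquad\text{for all }n.
\end{equation}
Forgetting $\omega$ and applying observationality to the laws of $g$ and $h$
gives $g\sim_ph$.
\end{proof}

For affine monads we can keep track of $\omega$ as well. Say that $T$
\emph{cancels at $Y$} if $g\approx_ph$ implies $g=_ph$, for all $p$ and all
$g,h:TY$.

\begin{lemma}\label{joint}
An affine strong monad is cancellative if and only if it cancels at every
object.
\end{lemma}

\begin{proof}
The `if' part is clear. Let $T$ be cancellative and $g\approx_ph$. Put
$g'=[(\omega,y)\mid y\gets g]$, and define $h'$ likewise. Then $g'\approx_ph'$,
so they have a common law $q$. Since $T\pi_1(g')=\eta(\omega)$ and
$T\pi_2(g')=g$, the law of $(\omega,g)$ is
$[(\omega',T\pi_2(s))\mid s\gets q,\ \omega'\gets T\pi_1(s)]$. The same formula
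gives the law of $(\omega,h)$.
\end{proof}

\section{Testing at one object}\label{tests}

Roughly, determinism says that two samples from $f$ are always equal, and
thunkability says that $f$ is always the Dirac distribution at its own sample.
To pass from one to the other, we need a way of using the outcome of a
comparison.

\begin{definition}
Let $R$ be an object with a point $\top:1\to R$. An \emph{$R$-valued equality
test} on $X$ consists of morphisms
\[
 e:X\times X\to R,\qquad i:X\to J,\qquad w:X\times X\times R\to J
\]
of $\bC$ such that $TTi$ is monic and
\[
 e(x,x)=\top,\qquad w(x,y,\top)=i(x),\qquad w(x,y,e(x,y))=i(y).
\]
\end{definition}

\begin{theorem}\label{oneobject}
Let $T$ be any strong monad, and let $X$ have an $R$-valued equality test. If
every deterministic morphism into $R$ is thunkable, then so is every
deterministic morphism into $X$.
\end{theorem}

Let's look at the two main sources of such tests before giving the proof.

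\begin{example}\label{decidable}
Let $\bC$ be distributive. Write $0,1$ for the two points of $2$, and
$\ite(b,x,y)$ for the term which is $x$ if $b=1$ and $y$ if $b=0$. We say that
$\bC$ has \emph{decidable equality} if every object has a morphism
$\eq:X\times X\to2$ with
\[
 \eq(x,x)=1,\qquad \ite(\eq(x,y),x,y)=y.
\]
This is a $2$-valued equality test in which $i$ is the identity. Sets, standard
Borel spaces and all Boolean toposes have decidable equality.
\end{example}

\begin{example}\label{topos}
Let $\bC$ be a topos with subobject classifier $\Prop$, and let $T$ preserve
monomorphisms. Then every $X$ has a $\Prop$-valued equality test. Take for $e$
the equality predicate, for $i:X\to\Prop^X$ the singleton map, and
\[
 w(x,y,\varphi)=\bigl\{z\bigm|(\varphi\wedge z=x)\vee
 ((\varphi\Rightarrow x=y)\wedge z=y)\bigr\}.
\]
The defining formula is intuitionistically equivalent to $z=x$ when $\varphi$ is
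$\top$, and to $z=y$ when $\varphi$ is $x=y$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{oneobject}]
Let $f:TX$ be deterministic, and put $h(x)=[e(x,y)\mid y\gets f]$. This is a
Kleisli morphism into $R$ with $x$ as an additional parameter. It is
deterministic because $f$ is, and so it is thunkable:
$\eta(h(x))=[\eta(e(x,y))\mid y\gets f]$. Copying and then discarding $f$, we
get
\begin{equation}\label{lawh}
 [h(x)\mid x\gets f]=[\eta(e(x,y))\mid x\gets f,\ y\gets f]=\eta(\eta(\top)).
\end{equation}
For $s:TR$ put $W(x,s)=[w(x,y,r)\mid y\gets f,\ r\gets s]$. By copyability and
discardability respectively,
\[
 W(x,h(x))=[w(x,y,e(x,y))\mid y\gets f]=Ti(f),\qquad
 W(x,\eta(\top))=\eta(i(x)).
\]
Therefore
\begin{align*}
 \eta(Ti(f))
 &=[W(x,h(x))\mid x\gets f] &&\text{by discardability}\\
 &=[W(x,h(x'))\mid x\gets f,\ x'\gets f] &&\text{by copyability}\\
 &=[W(x,\eta(\top))\mid x\gets f] &&\text{by \eqref{lawh}}\\
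 &=[\eta(i(x))\mid x\gets f].
\end{align*}
The two ends are the images of $\eta(f)$ and $[\eta(x)\mid x\gets f]$ under the
monomorphism $TTi$.
\end{proof}

\begin{corollary}\label{BtoD}
Let $T$ be a strong monad on $\bC$.
\begin{enumerate}
\item If $\bC$ has decidable equality, then \textup{(D)} is equivalent to
\textup{(B)}.
\item If $\bC$ is a topos and $T$ preserves monomorphisms, then \textup{(D)}
holds if and only if every deterministic morphism into $\Prop$ is thunkable.
\item If $\bC=\sets$, then \textup{(D)} holds if and only if $\eta(0)$ and
$\eta(1)$ are the only deterministic elements of $T2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two parts follow from Examples~\ref{decidable} and~\ref{topos}. For
the third, determinism and thunkability are pointwise conditions, so it remains
to see that a thunkable $t\in T2$ is pure. If $\eta(0)=\eta(1)$, then binding
both sides with $b\mapsto\ite(b,t,\eta(0))$ gives $t=\eta(0)$. Otherwise, let
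$\chi:T2\to2$ be the indicator of the pure elements. Applying $T\chi$ to the
thunkability equation gives $\eta(\chi(t))=[1\mid x\gets t]=\eta(1)$, so
$\chi(t)=1$.
\end{proof}

\begin{remark}
The second part needs its assumption on monomorphisms. On reflexive graphs, let
$TX$ be the discrete graph on $\pi_0X\times\pi_0X$. This is a strong monad,
since $\pi_0$ preserves finite products. The graph $\Prop$ is connected, so
$TT\Prop=1$ and all morphisms into $\Prop$ are thunkable. However, $(0,1)\in T2$
is deterministic and not thunkable.
\end{remark}

\section{De Finetti's theorem}\label{finetti}

In this section and the next, $T$ is commutative and affine.

\subsection{Conditionals and Kolmogorov powers}

Let $u$ and $v$ be random variables, and let $q$ be the law of $u$. A
\emph{conditional} of $v$ given $u$ is a term $k(z)$ such that $(u,v)$ has law
$[(z,y)\mid z\gets q,\ y\gets k(z)]$. We say that $\Kl(T)$ \emph{has
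conditionals} if these always exist \cite[Definition~11.5]{fritz}.

A countable \emph{Kolmogorov power} of $X$ is an object $X^\bN$ with
deterministic projections to the $X^n$ which, for every $Y$, exhibit
$Y\times X^\bN$ as the limit in $\Kl(T)$ of the $Y\times X^n$ \cite{zeroone}.
So a joint law involving a sequence is determined by its finite marginals. In
particular:
\begin{itemize}
\item the terms $\samp_n(t)$ assemble into a term $\iid(t):T(X^\bN)$;
\item $g\approx_ph$ implies $\iid(g)\approx_p\iid(h)$, by \eqref{manysamples};
\item two random sequences are a.s.\ equal if they are so in each coordinate.
\end{itemize}

\begin{theorem}\label{CtoO}
Let $T$ be an affine commutative monad such that $\Kl(T)$ has conditionals and
countable Kolmogorov powers. Then $T$ is observational if and only if it is
cancellative.
\end{theorem}

\begin{remark}\label{convention}
In proving this theorem and Theorem~\ref{main}, we will already know that (D)
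holds. We can then replace $\bC$ by the cartesian category of deterministic
morphisms. Being the category of thunkable morphisms, it carries a monad with
the same objects $TX$, the same Kleisli category and the same sampling maps
(\cite{fuhrmann}, see \cite[Section~3.3]{mp}). This monad is again affine and
commutative \cite[Section~3]{representable}, and conditions (O) and (C) are
unaffected.

We make this replacement in the proofs below. Thus \emph{every deterministic
morphism is $\eta(v)$ for a unique $v$}, and $X^\bN$ is a countable product in
$\bC$. The next two lemmas assume this, together with conditionals and
countable Kolmogorov powers.
\end{remark}

Both lemmas are known in substance
\cite{chojacobs,zeroone,definetti}, and we include the short proofs. For a
sequence $x$ and an injection $\sigma:\bN\to\bN$, write $x\sigma$ for
$(x_{\sigma(n)})_n$. We call $p:T(X^\bN)$ \emph{exchangeable} if $x\pi\sim_px$
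for all finite permutations $\pi$.

\begin{lemma}\label{diagonal}
If the law of $(u,v)$ under $p$ has the form $[(z,z)\mid z\gets q]$, then
$u=_pv$. In particular, if $u$ has law $\eta(d)$, then $u=_pd$.
\end{lemma}

\begin{proof}
Let $k$ be a conditional of $\omega$ given $(u,v)$. Then $(\omega,u)$ and
$(\omega,v)$ both have law $[(\omega,z)\mid z\gets q,\ \omega\gets k(z,z)]$.
\end{proof}

\begin{lemma}\label{invariant}
Let $p:T(X^\bN)$ be exchangeable, and suppose that $u(x\pi)=_pu(x)$ for all
finite permutations $\pi$.
\begin{enumerate}
\item For every injection $\sigma$, we have $u(x\sigma)=_pu(x)$.
\item If $p=\iid(t)$, then $u(x)=_pd$ for a term $d$ not depending on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $n$, choose a finite permutation $\pi$ which agrees with $\sigma$ below
$n$. Then
\[
 (u(x),x\pi)\sim_p(u(x\pi),x\pi)\sim_p(u(x),x).
\]
So $(u(x),x\sigma)$ and $(u(x),x)$ have the same finite marginals, and hence the
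same law. It follows that $(u(x),u(x\sigma))\sim_p(u(x),u(x))$, and
Lemma~\ref{diagonal} gives the first part.

For the second, let $\sigma$ and $\tau$ enumerate the even and the odd numbers.
Then $(x\sigma,x\tau)$ has law $p\otimes p$, while
$(u(x\sigma),u(x\tau))=_p(u(x),u(x))$. So the law of $u$ is copyable, and hence
of the form $\eta(d)$. Now apply Lemma~\ref{diagonal}.
\end{proof}

\subsection{Uniqueness of the mixing measure}

\begin{proof}[Proof of Theorem~\ref{CtoO}]
One direction is Proposition~\ref{OtoC}. Let $T$ be cancellative. By
Theorem~\ref{thunkchar} we may use Remark~\ref{convention}, and by
Lemma~\ref{joint} the monad cancels at every object. Given $\rho:TTX$, put
\[
 j=[(x,t)\mid t\gets\rho,\ x\gets\iid(t)],\qquad p=[x\mid(x,t)\gets j].
\]
The composites of $\rho$ with the maps $\samp_n$ determine $p$, so we have to
show that $p$ determines $\rho$. Write $x'=(x_1,x_2,\dots)$, which also has law
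$p$. Choose a conditional $c$ of $x_0$ given $x'$ under $p$. This choice
involves only $p$. We claim that
\begin{equation}\label{doob}
 t=_jc(x).
\end{equation}
The claim gives $\rho=[c(x)\mid x\gets p]$, and so proves the theorem.

Let $k$ be a conditional of $t$ given $x$ under $j$. A finite permutation $\pi$
of the sequence preserves both $j$ and $p$, so
\[
 j=[(x\pi^{-1},t)\mid x\gets p,\ t\gets k(x)]
  =[(x,t)\mid x\gets p,\ t\gets k(x\pi)].
\]
That is, $k(x\pi)\approx_pk(x)$. Cancelling at $TX$ gives $k(x\pi)=_pk(x)$, and
then Lemma~\ref{invariant} gives $k(x')=_pk(x)$. Hence the law of $(x',t,x_0)$
under $j$ is
\begin{align*}
 [(x',t,x_0)\mid x\gets p,\ t\gets k(x')]
 &=[(z,t,y)\mid z\gets p,\ y\gets c(z),\ t\gets k(z)]\\
 &=[(z,t,y)\mid(z,t)\gets j,\ y\gets c(z)].
\end{align*}
On the other hand, $(x',x_0)$ has law $\iid(t)\otimes t$ under $\iid(t)$. So by
the definition of $j$, the same law is $[(z,t,y)\mid(z,t)\gets j,\ y\gets t]$.
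Thus $c(x)\approx_jt$, and cancelling at $X$ gives \eqref{doob}.
\end{proof}

\begin{corollary}\label{unique}
Consider an a.s.-compatibly representable Markov category with conditionals and
countable Kolmogorov powers, and let $T$ be its distribution monad. Then $T$ is
observational, and every exchangeable $p:A\kto X^\bN$ equals
$[x\mid t\gets\rho,\ x\gets\iid(t)]$ for a unique $\rho:A\kto TX$.
\end{corollary}

\begin{proof}
Such a category is the Kleisli category of the affine commutative monad $T$ on
its deterministic morphisms \cite[Section~3]{representable}. Compatibility says
that $T$ cancels at every object (our implicit parameter can be absorbed into
$\Omega$). The existence of $\rho$ under exactly these hypotheses is
\cite[Theorem~4.4]{definetti}, and Theorem~\ref{CtoO} gives the rest.
\end{proof}

\section{From determinism to observationality}\label{converse}

A \emph{fair coin} is a state $\coin:1\kto2$ such that
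$[\neg b\mid b\gets\coin]=\coin$. Here is our main result.

\begin{theorem}\label{main}
Let $T$ be an affine commutative monad on a distributive category with decidable
equality. Suppose that $\Kl(T)$ has conditionals, countable Kolmogorov powers
and a fair coin. The following conditions are equivalent.
\begin{itemize}
\item[\textup{(O)}] $T$ is observational.
\item[\textup{(C)}] $T$ is cancellative.
\item[\textup{(D)}] Every deterministic morphism is thunkable.
\item[\textup{(B)}] Every deterministic morphism into $2$ is thunkable.
\end{itemize}
\end{theorem}

\begin{example}
The Giry monad $P$ on standard Borel spaces satisfies the hypotheses
\cite[Example~4.3]{definetti}, and it satisfies (B) because a zero-one measure
on two points is a Dirac measure. The monad $X\mapsto PX\times PX$, whose
Kleisli morphisms are pairs of kernels, satisfies the hypotheses too. It fails
all four conditions, because of the state $(\delta_0,\delta_1)$.
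\end{example}

In view of the previous sections, only (D)$\Rightarrow$(C) is left to prove. So
for the rest of this section we assume (D) and the hypotheses of the theorem,
and we apply Remark~\ref{convention}. The maps $\ite$ and $\eq$ keep their
equations. Since $X\times2$ is a coproduct of two copies of $X$ in $\Kl(T)$, we
can still prove equations by cases on a free Boolean variable. For instance,
$F(\ite(b,x,y))=\ite(b,F(x),F(y))$ for every term $F$.

\subsection{Events and coins}

We call terms of type $2$ \emph{events}.

\begin{lemma}
Each Boolean algebra $\bC(A,2)$ has countable meets, and these are preserved by
precomposition.
\end{lemma}

\begin{proof}
Given events $b_n$, let $b=(b_n)_n:2^\bN$ and $m=\eq(b,\mathbf1)$, where
$\mathbf1=(1,1,\dots)$. Projecting the equation $\ite(m,b,\mathbf1)=\mathbf1$
gives $m\le b_n$. If $c\le b_n$ for all $n$, then
$\ite(c,b,\mathbf1)=\mathbf1$, and applying $\eq(-,\mathbf1)$ gives $c\le m$. So
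$m$ is the meet, and its formula is stable under precomposition.
\end{proof}

By the Loomis--Sikorski theorem \cite[\S29]{sikorski}, every Boolean
$\sigma$-algebra is a quotient of a $\sigma$-algebra of sets by a
$\sigma$-ideal. Therefore an identity between countable Boolean expressions
holds for events whenever it holds for ordinary bits. We use this without
further comment.

\begin{lemma}\label{twins}
Let $E$ and $F$ be disjoint events on $X^\bN$, invariant under finite
permutations. If they have the same law under $\iid(t)$, then both are a.s.\
$0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{invariant} each is a.s.\ equal to a term not depending on the
sequence. These two terms are equal since the laws are. So $E=F=E\wedge F=0$
almost surely.
\end{proof}

We need the coin for two things. The first is that a symmetry can be applied on
just a part of the space.

\begin{lemma}\label{partial}
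Let $\sigma$ be an involution of $\Omega$ with $\sigma(\omega)\sim_p\omega$, and
let $E$ be an event with $E(\sigma(\omega))=E(\omega)$. Then
$\ite(E(\omega),\sigma(\omega),\omega)\sim_p\omega$.
\end{lemma}

\begin{proof}
Write $\sigma^b\omega=\ite(b,\sigma(\omega),\omega)$, and take $(\omega,b)$
under $p\otimes\coin$. Drawing $b$ first and arguing by cases, we get
$\sigma^b\omega\sim\omega$. Hence
\[
 \sigma^{E(\omega)}\omega\;\sim\;\sigma^{E(\sigma^b\omega)}\sigma^b\omega
 \;=\;\sigma^{E(\omega)\oplus b}\omega\;\sim\;\sigma^b\omega\;\sim\;\omega,
\]
where $\oplus$ is addition modulo $2$. For the third step we draw $\omega$
first, and use that $[\varepsilon\oplus b\mid b\gets\coin]=\coin$ for both
values of $\varepsilon$.
\end{proof}

The second is that we can condition on the outcome of a toss.

\begin{lemma}\label{half}
Let $r,s,m:TX$ not depend on $b:2$. If $\ite(b,r,s)\approx_\coin m$, then $r=s$.
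\end{lemma}

\begin{proof}
By the symmetry of the coin, it suffices to show that $r=m$. If we keep the
sample when $b=1$ and redraw it from $r$ when $b=0$, the hypothesis becomes
\begin{equation}\label{onetoss}
 r\approx_\coin\ite(b,m,r).
\end{equation}
Now let $b$ denote a sequence of bits, and let $q=\iid(\coin)$. Define
$w(b,x):(X+1)^\bN$ by $w_n=\ite(b_n,x,*)$. We first show that $w(b,x)$ has the
same law under $q\otimes r$ as under $q\otimes m$.

Fix $n$, and put $t_i=\ite(b_0\vee\dots\vee b_{i-1},m,r)$ for $i\le n$. Then
$t_0=r$ and
\[
 t_{i+1}=\ite\bigl(b_0\vee\dots\vee b_{i-1},\,m,\,\ite(b_i,m,r)\bigr).
\]
Under $\samp_n(\coin)$ we have $t_{i+1}\approx t_i$: draw $b_i$ last, argue by
cases on the other bits, and use \eqref{onetoss}. So $r\approx t_n$. Moreover
$t_n=m$ unless $b_0=\dots=b_{n-1}=0$, in which case $w_0,\dots,w_{n-1}$ ignore
$x$. So the two laws of $w$ have the same finite marginals, and are equal.

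Let $k$ be a conditional of $(b',x')$ given $w(b',x')$ under $q\otimes m$, and
form the coupling
\[
 \kappa=[(b,x,b',x')\mid(b,x)\gets q\otimes r,\ (b',x')\gets k(w(b,x))].
\]
By what we just proved, the law of $(w(b,x),b',x')$ under $\kappa$ is that of
$(w(b',x'),b',x')$ under $q\otimes m$. So under $\kappa$ the variables $x$ and
$x'$ have laws $r$ and $m$, and $w(b,x)=_\kappa w(b',x')$ by
Lemma~\ref{diagonal}. Apply to the $n$th coordinate the map $X+1\to X$ which is
the identity on $X$ and sends $*$ to $x'$. We get
$\ite(b_n,x,x')=_\kappa x'$, and so $b_n\le\eq(x,x')$ almost surely. As this
holds for all $n$, also $\bigvee_nb_n\le\eq(x,x')$ almost surely.

Finally, Lemma~\ref{twins}, applied to the events `all $b_n$ are $0$' and `all
$b_n$ are $1$', shows that $\bigvee_nb_n$ has law $\eta(1)$. By
Lemma~\ref{diagonal} it is a.s.\ $1$ under $\kappa$. Hence $x=_\kappa x'$, and
$r=m$.
\end{proof}

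\subsection{Comparing distributions}

We will prove cancellation by constructing tests of the following kind.

\begin{lemma}\label{comparison}
Suppose that $d:TY\times TY\to2$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] If $g\approx_ph$, then $d(g,h)=_p1$.
\item[\textup{(b)}] If $r,s:TY$ are terms with $d(r,s)=1$, then $r=s$.
\end{itemize}
Then $T$ cancels at $Y$.
\end{lemma}

\begin{proof}
Taking $p=\eta(*)$ in (a) gives $d(r,r)=1$. For variables $r,s:TY$, put
$s'=\ite(d(r,s),s,r)$. Then $d(r,s')=\ite(d(r,s),d(r,s),1)=1$, so (b) gives the
identity $r=\ite(d(r,s),s,r)$. If $g\approx_ph$, substituting $g,h$ for $r,s$
and using (a) gives $g=_ph$.
\end{proof}

\begin{proposition}\label{cancel2}
The monad $T$ cancels at $2$.
\end{proposition}

\begin{proof}
For a sequence $z=(x_n,y_n)_n$ in $2\times2$, consider the walk
$S_n=\sum_{i<n}(x_i-y_i)$. A condition on finitely many $S_n$ is a Boolean
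function of finitely many bits, and so defines an event. Put
\[
 \Rec=\bigwedge_m\bigvee_{n>m}(S_n=0),\qquad
 \Pos=\bigvee_m\bigwedge_{n>m}(S_n>0),\qquad
 \Neg=\bigvee_m\bigwedge_{n>m}(S_n<0).
\]
These events are invariant under finite permutations. They form a partition,
since the steps lie in $\{-1,0,1\}$. By Lemma~\ref{invariant}, with parameters
$r,s:T2$, there is a morphism $d:T2\times T2\to2$ such that
\begin{equation}\label{defd}
 \Rec(z)=d(r,s)\quad\text{a.s.\ under }\iid(r\otimes s).
\end{equation}
Let's check the conditions of Lemma~\ref{comparison}.

(a) Exchanging $x_n$ and $y_n$ for all $n$ preserves $\iid(r\otimes r)$, and it
exchanges $\Pos$ and $\Neg$. By Lemma~\ref{twins} both are a.s.\ $0$, so
$d(r,r)=1$. Now let $g\approx_ph$. Then $g\otimes h\approx_pg\otimes g$, so
$\iid(g\otimes h)\approx_p\iid(g\otimes g)$. Applying $\Rec$ to the sample gives
$\eta(d(g,h))\approx_p\eta(d(g,g))$, that is, $d(g,h)=_p1$.

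(b) Let $d(r,s)=1$, and work under $\iid(r\otimes s)$. For $n\ge1$, let $E_n$ be
the event that $S_n=0$ and $S_i\ne0$ for $0<i<n$. These events are disjoint, and
$\bigvee_nE_n=1$ almost surely by \eqref{defd}.

Let $\pi_n$ be the permutation reversing $0,\dots,n-1$. When $S_n=0$, reversal
turns $S_i$ into $-S_{n-i}$ for $i\le n$, so $E_n$ is invariant under $\pi_n$.
On $E_n$ we also have $x_{n-1}=y_0$. Indeed, for $n=1$ this is the definition,
and for $n>1$ the last step of the excursion is opposite to the first one, which
is nonzero.

By Lemma~\ref{partial}, the map $\beta_n(z)=\ite(E_n(z),z\pi_n,z)$ preserves the
law of $z$. Hence so does $\beta=\beta_m\circ\dots\circ\beta_1$. This map acts
as $\pi_n$ on $E_n$ for each $n\le m$, and as the identity elsewhere. So
\[
 (E_n\wedge x_0)(\beta(z))=(E_n\wedge y_0)(z)\qquad\text{for }1\le n\le m,
\]
as Boolean functions of finitely many bits. Thus the sequences
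$(E_n\wedge x_0)_n$ and $(E_n\wedge y_0)_n$ have the same finite marginals, and
so the same law. Their joins are a.s.\ equal to $x_0$ and $y_0$, whose laws are
$r$ and $s$. Therefore $r=s$.
\end{proof}

For a general object, we choose between two distributions by a fair toss, and
ask whether a sample tells us anything about the toss.

\begin{proof}[Proof of Theorem~\ref{main}]
We have (O)$\Leftrightarrow$(C) by Theorem~\ref{CtoO}, (C)$\Rightarrow$(D) by
Theorem~\ref{thunkchar}, and (D)$\Leftrightarrow$(B) by Corollary~\ref{BtoD}.
Assuming (D), we show that $T$ cancels at an arbitrary object $X$. With
parameters $r,s:TX$, put
\[
 j(r,s)=[(x,b)\mid b\gets\coin,\ x\gets\ite(b,r,s)].
\]
Under $j(r,s)$, let $m(r,s)$ be the law of $x$, and let $k(r,s,x):T2$ be a
conditional of $b$ given $x$. Using equality on $T2$, define
\[
 \ell(r,s)=[\eq(k(r,s,x),\coin)\mid x\gets m(r,s)],\qquad
 d(r,s)=\eq(\ell(r,s),\eta(1)).
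\]
Again we check the conditions of Lemma~\ref{comparison}.

(a) Let $g\approx_ph$. Drawing $b$ before $\omega$ and arguing by cases gives
$j(g,h)\approx_pg\otimes\coin$. Hence $m(g,h)\approx_pg$, and so
$j(g,h)\approx_pm(g,h)\otimes\coin$. This says that
\[
 k(g,h,x)\approx_{p'}\coin,\qquad\text{where }
 p'=[(\omega,x)\mid\omega\gets p,\ x\gets m(g,h)].
\]
By Proposition~\ref{cancel2}, $k(g,h,x)=_{p'}\coin$. Applying $\eq(-,\coin)$ and
forgetting $x$, we get $\ell(g,h)\approx_p\eta(1)$. By Proposition~\ref{cancel2}
once more, $\ell(g,h)=_p\eta(1)$, and so $d(g,h)=_p1$.

(b) Let $d(r,s)=1$, so that $\ell(r,s)=\eta(1)$. By Lemma~\ref{diagonal} we have
$\eq(k(r,s,x),\coin)=1$, and hence $k(r,s,x)=\coin$, almost surely under
$m(r,s)$. Therefore $j(r,s)=m(r,s)\otimes\coin$, which means that
$\ite(b,r,s)\approx_\coin m(r,s)$. By Lemma~\ref{half}, $r=s$.
\end{proof}

\section{Examples}\label{examples}

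The first two families of examples show that the converse implications need
additional hypotheses. The last one shows that (D) can fail for a standard model
of probability.

\subsection{Semiring monads on sets}

Let $S$ be a commutative semiring with $0\ne1$, and let $M_S$ be the commutative
monad of finite formal linear combinations $\sum_ia_i\delta_{x_i}$ with
coefficients in $S$.

\begin{proposition}
The monad $M_S$ satisfies
\begin{itemize}
\item \textup{(O)} if and only if $S$ embeds in a field;
\item \textup{(C)} if and only if $ca=cb$ and $c\ne0$ imply $a=b$;
\item \textup{(D)} if and only if $a+b=1$ and $ab=0$ imply $\{a,b\}=\{0,1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The deterministic elements of $M_S2$ are the $a\delta_0+b\delta_1$ with $a+b=1$
and $ab=0$, so the last item follows from Corollary~\ref{BtoD}.

The relation $g\approx_ph$ says that $p(\omega)g(\omega)=p(\omega)h(\omega)$ for
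all $\omega$. If nonzero scalars cancel, then $g=h$ on the support of $p$, and
(C) holds. For the converse take $\Omega=Y=1$, where (C) says that $ca=cb$
implies $c\delta_a=c\delta_b$.

Suppose that (O) holds. Then an element $\sum_ia_i\delta_{t_i}$ of
$M_SM_S1=M_SS$ is determined by its moments $\sum_ia_it_i^n$. If $a+c=b+c$,
comparing $a\delta_0+c\delta_1$ with $b\delta_0+c\delta_1$ gives $a=b$. So $S$
embeds in its ring of differences. If $(a-b)(c-d)=0$ in this ring, comparing
$a\delta_c+b\delta_d$ with $b\delta_c+a\delta_d$ gives $a=b$ or $c=d$. So the
ring is an integral domain. Conversely, let $S$ lie in a field. Distinct
elements $t\in M_SX$ give distinct multiplicative maps
$x_1\cdots x_n\mapsto t(x_1)\cdots t(x_n)$ on the free monoid on $X$. These are
linearly independent by the Dedekind--Artin lemma, which gives (O).
\end{proof}

So the Boolean semiring gives (C) without (O), and $\mathbb Z/4$ gives (D)
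without (C).

\begin{example}
The monad of nonempty finite subsets on $\sets$ is affine and commutative. It
has the fair coin $\{0,1\}$, and conditionals given by taking fibres. It is
cancellative, since $g\approx_ph$ means that $g$ and $h$ agree on the set $p$.
However, no $\samp_n$ separates $\{\{0,1\}\}$ from $\{\{0\},\{0,1\}\}$. So
Kolmogorov powers cannot be omitted from Theorem~\ref{CtoO} or
Theorem~\ref{main}.
\end{example}

\subsection{Linear noise}

One might hope that (D) could replace (C) already in Theorem~\ref{CtoO}. It
cannot.

\begin{proposition}\label{linear}
There is an affine commutative monad with conditionals and countable Kolmogorov
powers which satisfies \textup{(D)} but not \textup{(O)}.
\end{proposition}

\begin{proof}
Consider profinite abelian groups in which $x+x=0$, with continuous
homomorphisms. This category is dual to that of vector spaces over
$\mathbb F_2$, so surjections and inclusions of closed subgroups split. Let
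$\bC$ be its free coproduct completion, whose objects are families $(X_i)_i$ of
such groups.

Let $TX$ have one copy of $X_i$ for each pair $(i,V)$, with $V$ a closed
subgroup of $X_i$. A Kleisli morphism from a single group $A$ to $X$ is then a
triple $(i,M,V)$ with $M:A\to X_i$, and we think of $V$ as noise. The unit has
zero noise. Composing $(i,M,V)$ with $(j,N,W)$ gives $(j,NM,NV+W)$, and tensor
products are given by products. This defines an affine commutative monad. A
triple is copyable exactly when the diagonal of $V$ is all of $V\times V$, that
is, when $V=0$. So deterministic morphisms are pure, and (D) holds.

The Kolmogorov power of $X$ is the family of the groups $\prod_nX_{i_n}$,
indexed by all sequences $(i_n)_n$. Indeed, by compactness, the closed subgroups
of a countable product correspond bijectively to compatible sequences of closed
subgroups of the finite products.

For conditionals, take a morphism into $X_i\times Y_j$ with homomorphism
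$(M_1,M_2)$ and noise $V$. Let $V_1$ be the projection of $V$ to $X_i$, and let
$W=\{y\mid(0,y)\in V\}$. Splitting $V\to V_1$ and $V_1\subseteq X_i$, we find
$K:X_i\to Y_j$ with $V=\{(x,Kx+y)\mid x\in V_1,\ y\in W\}$. A conditional is
then given on $A\times X_i$ by $(a,x)\mapsto M_2a+K(x-M_1a)$ with noise $W$, and
on the other components by $(j,0,0)$.

Finally, let $X=\mathbb F_2$. Consider the two states of $TX$ which lie in the
component indexed by $V=X$, one with noise $0$ and one with noise $X$. Composing
either with $\samp_n$ gives the state of $X^n$ with noise $X^n$. So (O) fails.
\end{proof}

\subsection{Quasi-Borel spaces}

We recall what we need from \cite{qbs}. A quasi-Borel space is a set $X$ with a
suitable family of maps $\bR\to X$, its \emph{random elements}. A subset is
\emph{measurable} if all its preimages under random elements are Borel. The
elements of $PX$ are those measures on the measurable sets which are images of a
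probability measure on $\bR$ under a random element. The random elements of $PX$
are the maps $r\mapsto\alpha_*g(r)$, with $\alpha$ a random element of $X$ and
$g$ a Markov kernel on $\bR$. The monad $P$ is affine and commutative.

Deterministic morphisms into $2$ are pure. So by Theorem~\ref{oneobject},
deterministic morphisms into a space with measurable diagonal are thunkable.
Measurable points are not enough.

\begin{theorem}\label{qbsthm}
There is a quasi-Borel space with measurable points which has a deterministic
state that is not thunkable. Hence $P$ is neither cancellative nor
observational.
\end{theorem}

\begin{proof}
Let $\lambda$ be Lebesgue measure on $I=[0,1]$. We use a transfinite
construction in the style of Sierpi\'nski \cite{sierpinski}. Enumerate the Borel
subsets of $I^2$ of positive measure as $(B_\xi)_{\xi<\mathfrak c}$. By Fubini's
theorem, each has $\mathfrak c$ many vertical sections of cardinality
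$\mathfrak c$. So we can recursively choose $(x_\xi,y_\xi)\in B_\xi$ such that
neither coordinate has been used at an earlier stage. Identifying each $x_\xi$
with $y_\xi$ gives an equivalence relation $E\subseteq I^2$ which meets every
$B_\xi$, and whose classes have at most two elements.

Let $q:I\to X=I/E$ be the quotient map, and take as random elements the maps
$q\circ\alpha$ with $\alpha:\bR\to I$ Borel. Points are measurable, since the
classes are finite. Put $\nu=q_*\lambda$.

Let $W\subseteq X\times X$ be measurable, and let $W'$ be its preimage in $I^2$,
which is Borel. The Borel set $\{(x,y)\mid1_{W'}(x,y)\ne1_{W'}(x,x)\}$ is
disjoint from $E$, and so it is null. Therefore
\[
 (\nu\otimes\nu)(W)=(\lambda\otimes\lambda)(W')=\lambda\{x\mid(x,x)\in W'\},
\]
which says that $\nu$ is copyable, hence deterministic.

Let $U\subseteq PX$ be the set of measures which vanish on all points. Every
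random element of $PX$ has the form $r\mapsto q_*g(r)$ for a Markov kernel $g$
from $\bR$ to $I$. Since the classes are finite, $q_*g(r)\in U$ if and only if
$g(r)$ has no atoms, that is, $g(r)\otimes g(r)$ vanishes on the diagonal. This
is a Borel condition on $r$, so $U$ is measurable. But $\eta(\nu)$ gives $U$
measure $1$, while $[\eta(x)\mid x\gets\nu]$ gives it measure $0$. So $\nu$ is
not thunkable.
\end{proof}

\section{Conclusion}\label{conclusion}

\subsection{Related work}

The closest earlier work is that of Moss and Perrone \cite{mp}, who introduced
observational monads and proved (O)$\Rightarrow$(D), building on F\"uhrmann's
study of thunkability \cite{fuhrmann}. Fritz, Gonda, Perrone and Rischel
\cite{representable} describe when deterministic morphisms are uniquely pure by
a pullback condition at every object. They also introduce a.s.-compatibility, on
which our condition (C) is modelled. That observational representability implies
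a.s.-compatibility is proved in \cite{supports}. In
\cite[Theorem~2.43]{empirical} observational representability is derived from
the existence of de Finetti objects, whose definition includes uniqueness of the
mixing measure. In Corollary~\ref{unique} that uniqueness is a conclusion.

Lemma~\ref{diagonal} is a form of the equality strengthening of Cho and Jacobs
\cite{chojacobs}. Lemma~\ref{invariant} follows the synthetic Hewitt--Savage law
of \cite{zeroone} and \cite[Proposition~4.5]{definetti}, and the conditional $c$
in the proof of Theorem~\ref{CtoO} is the `tail conditional' of
\cite{definetti}. Shift invariance for nondeterministic morphisms is obtained in
\cite{aldoushoover} from a Cauchy--Schwarz axiom, which we do not assume.
Rischel \cite{rischel} characterizes standard Borel kernels as the initial
Markov category with Boolean and countably extensive structure, Kolmogorov
products and a coin. Those axioms are close to the hypotheses of
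Theorem~\ref{main}, which concerns all of its models, not just an initial one.
Time reversal and zero-one arguments for random walks are classical
\cite[Chapter~XII]{feller}.

On sets, deterministic elements are the \emph{hyperaffine} operations of
universal algebra. Theories consisting of such operations are classified in
terms of Boolean algebras (see Garner \cite{garner}, following Johnstone), which
offers another route to the third part of Corollary~\ref{BtoD}. The equations of
an equality test resemble those characterizing protomodular varieties
\cite{bourn}. Conditions on a semiring for purity of deterministic morphisms and
for a.s.-compatibility, in the case of normalized distributions, appear in
\cite{representable} and \cite[Propositions~5.5 and~5.6]{vaccarino}.

\subsection{Summary}

We have characterized the thunkable morphisms among the deterministic ones for
every strong monad (Theorem~\ref{thunkchar}), and reduced the coincidence of the
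two classes to a single object whenever equality can be tested
(Theorem~\ref{oneobject}). With conditionals and Kolmogorov powers,
observationality is equivalent to cancellativity (Theorem~\ref{CtoO}). With
decidable equality and a fair coin as well, it is equivalent to the coincidence
itself (Theorem~\ref{main}). Proposition~\ref{linear} shows that these last two
hypotheses cannot both be dropped. We have not determined whether one of them
alone would suffice.

\end{document}
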